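\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\oc}{\mathcal{O}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{On the irregularity of smooth $n$-folds in $\PP^{2n}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

We study the irregularity $q(X)=h^1(\oc_X)$ of a smooth, connected, complex variety $X\subset\PP^N$ of dimension $n\geq 2$ and degree $d$. If $N<2n$, then $q(X)=0$ by Barth's theorem \cite{B}. If $N>2n$, then $q(X)$ can grow like $d^2$, as it does for the product of a plane curve with $\PP^{n-1}$. The case $N=2n$ is much less clear. Irregular examples exist, such as the elliptic scrolls of degree $2n+1$ and the Horrocks--Mumford surfaces. Bounding their irregularity is an old problem, already for surfaces in $\PP^4$.

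Since the work of Ellingsrud and Peskine \cite{EP}, surfaces in $\PP^4$ have been studied according to the least degree $s$ of a hypersurface containing them. Naie and Reider \cite{NR} take up the problem of bounding $q$ for a given $s$. They show that $q=0$ if $s=2$, and that the elliptic scroll is the only irregular surface with $s=3$. They also show that the Albanese dimension is at most one if $s=4$, and that $q\leq 3$ for minimal surfaces of Albanese dimension two with $s=5$. For arbitrary $s$, the only published bound we know is the sectional genus, which is about $d^2/2s$.

Our first result gives a bound depending on $s$ alone, in every dimension and with no hypothesis on the singularities.

\begin{theorem}
\label{thmS}
For every $n\geq 2$ there is a constant $c$ with the following property. Let $\Sigma\subset\PP^{2n}$ be an integral variety of dimension $n+1$ and degree $s$, and let $X\subset\Sigma$ be a smooth $n$-fold of degree $d$.
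\begin{enumerate}
\item If $d\geq cs^{5/2}$, then $q(X)\leq (s-1)(s-2)/2$.
\item In any case $q(X)\leq cs^3$.
\end{enumerate}
\end{theorem}

The threshold in the first item is low enough to give a bound in which $\Sigma$ no longer appears. This is the main result of the paper.

\begin{theorem}
\label{thmD}
For every $n\geq 2$ there is a constant $c$ such that every smooth $n$-fold $X\subset\PP^{2n}$ of degree $d$ satisfies
$$q(X)\leq c\,d^{6/5}.$$
\end{theorem}

We do not claim that the exponents are optimal, and we do not address the existence of a bound depending only on $n$.

The proof depends on the size of the sectional genus $\pi$. In Section 1 we bound $q$ in terms of $\pi$ and $d$, which suffices when $\pi$ is at most of order $d^{8/5}$. When $\pi$ is larger, $X$ is a divisor on a variety $\Sigma$ of small degree $s$. The tangent spaces of $\Sigma$ along $X$ then force $\pi$ to be nearly maximal; for $n=2$ this is the basic observation of \cite{EP}. It follows that a surface section $S$ of $X$ has
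$$\chi(\oc_S)\geq \frac{d^3}{6s^2}-(n+11)\sqrt s\,d^2.$$
For $n=2$, estimates of this shape are in \cite{EP}, \cite{BF} and \cite{DS}. The last of these has an error term of order $sd^2$. The gain of $\sqrt s$ comes from a vanishing theorem proved in Section 2. In Section 3 we prove the estimate and deduce that $S$ moves in a pencil, so that its $1$-forms come from a resolution of the corresponding section of $\Sigma$. The two theorems are proved in Section 4.

\section{A first bound, in terms of the sectional genus.}

\begin{notations}
\label{not1}
Throughout, $X\subset\PP^{2n}$ is a smooth $n$-fold of degree $d$, with $n\geq2$ and $q=q(X)>0$. We write $H$ for the hyperplane class and $N$ for the normal bundle. The bundle $N(-1)$ is globally generated, and $c_n(N)=d^2$ by the self-intersection formula.

Let $S\supset C\supset\Gamma$ be general linear sections of $X$ of dimensions $2$, $1$, $0$, and let $\pi$ be the genus of $C$. By Lefschetz's theorem $q(S)=q$. We set
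$$M=K_S+4H,\qquad \nu=M\cdot H=2\pi-2+3d\geq d.$$
The divisor $M$ is ample, since $K_S+3H$ defines the Gauss map of $S$. As $q>0$, the curve $C$ is not plane, so $\nu<d^2$. The letters $c,c_0,c_1,\dots$ denote positive constants depending only on $n$, except in Chern classes.
\end{notations}

\begin{remark}
\label{h0}
Restricting to $C$ gives $h^0(A)\leq\sum_{t\geq0}\max(A\cdot H-td+1,0)$ for every divisor $A$ on $S$. Hence $p_g(S)\leq\nu^2/d$ and $h^0(\oc_S(m))\leq d\binom{m+2}{2}$ for $m\geq0$. By induction on the dimension, $h^0(\oc_X(m))\leq d\binom{m+n}{n}$.
\end{remark}

In this section we prove:

\begin{proposition}
\label{first}
We have $q\leq \max\left(2\nu/\sqrt d,\ c\,\nu^2/d^2\right)$.
\end{proposition}

The two terms correspond to the two cases of the next lemma. The choice of a basis in its proof follows the method of Kempf and Ness \cite{KN}.

\begin{lemma}
\label{wedge}
Either $q^2\leq4p_g(S)$, or $V=H^0(\Omega^1_S)$ has a subspace of dimension greater than $q/2$ on which the wedge product is zero.
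\end{lemma}

\begin{proof}
Give $H^0(K_S)$ the norm $\|\sigma\|^2=\int\sigma\wedge\bar\sigma$. Consider the orbit under $SL(V)$ of the wedge product $w\in \mathrm{Hom}(\Lambda^2V,H^0(K_S))$.

Suppose that $0$ lies in its closure. By the Hilbert--Mumford criterion there are a basis $\omega_1,\dots,\omega_q$ and integers $a_1\geq\dots\geq a_q$ of sum zero such that $\omega_i\wedge\omega_j=0$ whenever $a_i+a_j\geq0$. For some $i\leq(q+1)/2$ we have $a_i+a_{q+1-i}\geq0$. Then $\omega_1\wedge\omega_j=0$ for all $j\leq q+1-i$. These forms are proportional at a general point of $S$, so they span the required subspace.

Suppose now that $0$ is not in the closure. Given a basis $\omega_1,\dots,\omega_q$, let $|\cdot|$ be the norm on $V$ which makes it orthonormal, and put
$$\Phi=\sum_{i<j}\|\omega_i\wedge\omega_j\|^2,\qquad h(u)=\sum_j\|u\wedge\omega_j\|^2.$$
Thus $\Phi>0$ is the squared norm of $w$, and the hermitian form $h$ has trace $2\Phi$. The derivative of $\Phi$ under changes of basis of determinant one is given by the traceless part of $h$. This part therefore vanishes at a point of minimal norm of the orbit closure. By continuity, for every $\epsilon>0$ there is a basis such that
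$$h(u)\leq(1+\epsilon)\frac{2\Phi}{q}|u|^2\quad\text{for all }u\in V.$$

Let $\theta_u$ be the class of $\sqrt{-1}\,u\wedge\bar u$, and let $\theta=\sum\theta_{\omega_j}$. We have $\theta_u\theta_v=\|u\wedge v\|^2$, $\theta\theta_u=h(u)$ and $\theta^2=2\Phi$. The Hodge index theorem gives $(\theta_u+\theta_v)^2\,\theta^2\leq(h(u)+h(v))^2$. Hence, for unit vectors $u$ and $v$,
$$\|u\wedge v\|^2\leq\kappa:=4(1+\epsilon)^2\Phi/q^2.\qquad(*)$$

The non-negative operator $\rho=w^*w$ on $\Lambda^2V$ has trace $\Phi$ and rank at most $p_g(S)$. Fix a volume form on $S$. In a unit frame of $K_S$, evaluation at a point $x$ is the scalar product with a vector $\sigma_x\in\Lambda^2V$, and $\rho=\int_S\sigma_x\sigma_x^*$. Each $\sigma_x$ is decomposable, because $\Omega^1_S$ has rank two. So $(*)$ gives
$$\mathrm{tr}(\rho^2)=\int_S\|w(\sigma_x)\|^2\leq\kappa\int_S|\sigma_x|^2=\kappa\Phi.$$
By the Cauchy--Schwarz inequality, $\Phi^2\leq p_g(S)\,\mathrm{tr}(\rho^2)$. Thus $q^2\leq4(1+\epsilon)^2p_g(S)$ for every $\epsilon>0$.
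\end{proof}

\begin{lemma}
\label{fibre}
Let $X\to B$ be a fibration onto a smooth curve, with general fibre $F$ of degree $e$. Then $d^2\leq c\,\nu e$.
\end{lemma}

\begin{proof}
Put $E=N(-1)$ and $E_F=N_{F/\PP^{2n}}(-1)$. Both are globally generated. The double point formula for a general projection $F\to\PP^{2n-2}$ (\cite{F}, 9.3) gives
$$\sum_{j=0}^{n-1}c_j(E_F)H^{n-1-j}\leq e^2,$$
and every term of the sum is non-negative. Since $F$ has trivial normal bundle in $X$, we have $c(E_F)=c(E|_F)(1-H)$. Therefore
$$c_i(E)H^{n-1-i}F=\sum_{j\leq i}c_j(E_F)H^{n-1-j}\leq e^2\qquad(0\leq i\leq n-1).$$

Let $P\subset X\times\PP^{2n}$ be the bundle of embedded tangent spaces, which has dimension $2n$. Let $\zeta$ be the hyperplane class of the second factor. The class $\zeta^{n+i}$ pushes forward to $c_i(E)$ on $X$. So the nef class $\eta=\zeta+H$ satisfies
$$\eta^{2n}\geq\sum_i c_i(E)H^{n-i}=c_n(N)=d^2,\qquad \eta^{2n-1}F\leq2^{2n-1}e^2,$$
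$$\eta^{n+1}H^{n-1}=\nu+nd,\qquad \eta^nH^{n-1}F=e.$$
By Siu's inequality (\cite{L}, 2.2.15), $\eta-tF$ is big whenever $\eta^{2n}>2nt\,\eta^{2n-1}F$. In particular it is pseudoeffective for $t=d^2/(n4^ne^2)$. Intersecting with $\eta^nH^{n-1}$ we get $te\leq\nu+nd\leq(n+1)\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
We may assume $q\geq3$. In the first case of Lemma \ref{wedge} we conclude by Remark \ref{h0}.

In the second case the wedge products vanish on $X$ as well, since $H^0(\Omega^2_X)$ injects into $H^0(K_S)$. The Castelnuovo--de Franchis theorem (see \cite{Ca}) gives a fibration $X\to B$ onto a curve of genus $b>q/2$. The map $C\to B$ has degree $e$, so $(2b-2)e\leq2\pi-2<\nu$. By Lemma \ref{fibre}, $q<2+c\,\nu^2/d^2$. Since $\nu\geq d$, the result follows.
\end{proof}

\section{A vanishing theorem.}

Kwak and Park \cite{KP} proved that the higher cohomology of $\oc_S(m)$ vanishes once $m$ is about $d$. For $H^1$ we need a bound of order $\sqrt\nu$. The second half of our proof is the instability argument behind the speciality theorem for space curves (\cite{GP}; see \cite{Sc} for non-reduced curves).

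\begin{theorem}
\label{van}
With notations as in \ref{not1}, $H^1(\oc_S(m-4))=0$ for every integer $m\geq2\sqrt\nu$.
\end{theorem}

\begin{proof}
Set $A=mH-M$, so that $K_S+A=(m-4)H$. Since $\nu<d^2$, we have $md>2\nu$. Thus $AH>\nu$ and $A^2>m^2d-2m\nu>0$, so $A$ is big. Let $A=P+Y$ be its Zariski decomposition. The Hodge index theorem gives
$$(PH)^2\geq dP^2\geq dA^2\geq(AH)^2-\nu^2.$$
Hence $YH=AH-PH\leq\nu^2/AH<\nu$.

On a surface, the Kawamata--Viehweg theorem $H^1(K_S+\lceil P\rceil)=0$ needs no normal crossing hypothesis (\cite{Sa}, 5.1). Here $\lceil P\rceil=A-\lfloor Y\rfloor$, so $H^1(\oc_S(m-4))$ injects into $H^1(\oc_{\lfloor Y\rfloor}(m-4))$.

Assume that the first group is not zero. Choose a minimal effective divisor $T\leq\lfloor Y\rfloor$ with $H^1(\oc_T(m-4))\neq0$, and put $\delta=TH$. Then
$$0<\delta<\nu\leq m^2/4.$$
By duality there is a non-zero $\xi\in H^0(\omega_T(4-m))$. For a prime component $G$ of $T$, the kernel of $\omega_T\to\omega_T|_G$ is $\omega_{T-G}$. By minimality $\xi|_G\neq0$, so $(M+T)G\geq mHG$. Add these inequalities with multiplicities. Since the support of $Y$ is negative definite, $T^2<0$, and we obtain
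$$MT>m\delta.\qquad(**)$$

Take a general projection $p:S\to\PP^3$. It is finite and birational onto a surface of degree $d$. It is an isomorphism over the images of the generic points of $T$. The scheme-theoretic image $T'$ of $T$ is therefore a Cohen--Macaulay curve of degree $\delta$, generically a local complete intersection. The trace of $\xi$ generates $\omega_{T'}(4-m)$ outside a finite set. By \cite{H1}, Theorem 4.1, there is a reflexive sheaf of rank two
$$0\to\oc_{\PP^3}\to\fc\to\ic_{T'}(m)\to0$$
with Chern classes $m$ and $\delta$.

As $m^2>4\delta$, the Bogomolov inequality shows that $\fc$ is not semistable. So the largest integer $a$ with $H^0(\fc(-a))\neq0$ exceeds $m/2$. A section of $\fc(-a)$ vanishes in codimension at least two, whence $c_2(\fc(-a))=\delta-a(m-a)\geq0$. This section gives a surface containing $T'$, of degree
$$k=m-a<2\delta/m<\sqrt\nu<d.$$
The surface cannot contain $p(S)$, so $kH-T$ is effective on $S$. Since $M$ is ample,
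$$MT\leq k\nu<2\delta\nu/m\leq m\delta/2.$$
This contradicts $(**)$.
\end{proof}

\section{Smooth divisors of large degree.}

\begin{notations}
\label{not3}
In this section $X$ lies on an integral variety $\Sigma$ of dimension $n+1$ and degree $s$, with $d\geq6s^2$. Since $q>0$, we have $s\geq2$. The linear spaces which cut out $S$ and $\Gamma$ on $X$ cut out on $\Sigma$ an integral threefold $\Sigma_3\subset\PP^{n+2}$ and an integral curve $\Sigma_1\subset\PP^n$. This curve has at most $(s-1)(s-2)/2<d$ singular points, so $X\not\subset \mathrm{Sing}(\Sigma)$.

We write $h_\Gamma$ for the Hilbert function of $\Gamma$, and we set $g(l)=d-h_\Gamma(l)$ and $a=d/s$.
\end{notations}

For $n=2$ the next inequality is due, in a slightly stronger form, to Ellingsrud and Peskine \cite{EP}.

\begin{lemma}
\label{jac}
We have $\nu\geq d^2/s-(n-1)d$.
\end{lemma}

\begin{proof}
Put $D=\det N$. It is very ample, and $DH^{n-1}=\nu+(n-1)d$. Over $X\setminus\mathrm{Sing}(\Sigma)$, the tangent spaces of $\Sigma$ define a line subbundle of $N$. On a smooth modification $\tilde X$ of $X$, this extends to an exact sequence of vector bundles
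$$0\to L\to N|_{\tilde X}\to Q\to0.$$
The bundle $Q$ has rank $n-1$ and is generated by the vector fields of $\PP^{2n}$. Hence
$$d^2=c_n(N)=c_{n-1}(Q)\,(D-c_1(Q))\leq c_{n-1}(Q)\,D.$$

Let $Y\in|D|$ be general and let $v$ be a general vector field. The section of $Q$ defined by $v$ has $c_{n-1}(Q)D$ simple zeros on the preimage of $Y$, all lying over smooth points of $\Sigma$. Near such a zero, let $f=(f_1,\dots,f_{n-1})$ be local equations of $\Sigma$. The function $f(\exp(tv)y)/t$ is holomorphic in $(t,y)\in\mathbb C\times Y$, and at $t=0$ it equals $df(v)(y)$. By the implicit function theorem, for small $t\neq0$ each zero gives an isolated point of $\exp(tv)Y\cap\Sigma$. B\'ezout's theorem (\cite{F}, 12.3) now yields $c_{n-1}(Q)D\leq s\,DH^{n-1}$.
\end{proof}

The opposite inequality comes from Castelnuovo's method.

\begin{lemma}
\label{cast}
We have $g(l)\leq\max(d-ls,0)+s^2$ for all $l\geq0$, and $g(l)\neq0$ for at most $a+2s$ values of $l\geq0$. Moreover $\nu\leq2d^2/s$.
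\end{lemma}

\begin{proof}
If $ls<d$, a form of degree $l$ which vanishes on $\Gamma$ vanishes on $\Sigma_1$. Projecting $\Sigma_1$ birationally to a plane, we get $h_\Gamma(l)\geq ls+1-s^2/2$ in this range. Let $l_0$ be the largest integer with $l_0s<d$. Then $g(l_0)\leq s+s^2/2\leq s^2$. Since $g$ is non-increasing, this proves the first statement.

The points of $\Gamma$ are in uniform position, so (\cite{ACGH}, III.2)
$$h_\Gamma(l_0+2s)\geq\min\big(d,\ h_\Gamma(l_0)+h_\Gamma(2s)-1\big).$$
As $h_\Gamma(2s)\geq3s^2/2+1$, the right-hand side is $d$. This proves the second statement. Finally
$$\pi\leq\sum_{l\geq1}g(l)\leq \frac{d^2}{2s}+s^2(a+2s)\leq\frac{d^2}{2s}+2sd,$$
so $\nu\leq d^2/s+4sd+3d\leq2d^2/s$.
\end{proof}

\begin{proposition}
\label{chi}
We have $\chi(\oc_S)\geq d^3/(6s^2)-(n+11)\sqrt s\,d^2$.
\end{proposition}

\begin{proof}
Let $r=\lceil3d/\sqrt s\rceil$. Then $a\leq r\leq4d/\sqrt s$, and $r\geq2\sqrt\nu$ by Lemma \ref{cast}. Theorem \ref{van} gives $\chi(\oc_S(r-1))\geq h^0(\oc_S(r-1))$. Comparing the Hilbert functions of $S$, $C$ and $\Gamma$, we get
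$$\chi(\oc_S(r-1))\geq\sum_{l=0}^{r-1}(r-l)h_\Gamma(l)=d\,\frac{r(r+1)}2-\sum_{l=0}^{r-1}(r-l)g(l).$$
The function $(r-t)(d-ts)$ decreases on $[0,a]$. So Lemma \ref{cast} gives
\begin{align*}
\sum_{l=0}^{r-1}(r-l)g(l)&\leq rd+\int_0^a(r-t)(d-ts)\,dt+rs^2(a+2s)\\
&\leq\frac{rd^2}{2s}-\frac{d^3}{6s^2}+rd(1+2s).
\end{align*}
On the other hand, by Riemann--Roch and Lemma \ref{jac},
\begin{align*}
\chi(\oc_S(r-1))&=\chi(\oc_S)+d\,\frac{(r-1)(r+3)}2-\frac{(r-1)\nu}2\\
&\leq\chi(\oc_S)+d\,\frac{r(r+1)}2+\frac{nrd}2-\frac{(r-1)d^2}{2s}.
\end{align*}
When we combine these inequalities the terms $rd^2/2s$ cancel, leaving
$$\chi(\oc_S)\geq\frac{d^3}{6s^2}-\frac{d^2}{2s}-rd\left(1+\frac n2+2s\right).$$
We conclude using $r\leq4d/\sqrt s$ and $s\geq2$.
\end{proof}

The last step moves $S$ as a generalized divisor, in the sense of \cite{H2}.

\begin{lemma}
\label{move}
If $H^0(K_S-nsH)\neq0$, then $q\leq(s-1)(s-2)/2$.
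\end{lemma}

\begin{proof}
The cones over the general projections of $\Sigma_3$ to $\PP^4$ cut out $\Sigma_3$ as a set, and as a scheme at its smooth points. So $n-1$ general forms of degree $s$ vanishing on $\Sigma_3$ define a complete intersection threefold $W\subset\PP^{n+2}$ which is smooth at the general point of $S$. We have $\omega_W=\oc_W(w)$ with $w=(n-1)s-n-3$.

Let $\ic\subset\oc_W$ be the ideal of $S$ and let $\iota$ be its inclusion. There is an exact sequence
$$0\to\oc_W\to\mathcal{H}om(\ic,\oc_W)\to\omega_S(-w)\to0.$$
Since $w<ns$, the hypothesis gives a non-zero section $\lambda$ of $\omega_S(-w)$ vanishing on $C$. As $H^1(\oc_W)=0$, it lifts to a homomorphism $\varphi:\ic\to\oc_W$. Let $\mathcal S\subset W\times\mathbb A^1$ be defined by the ideal $(\iota+t\varphi)(\ic)$. Its fibre over $0$ is $S$.

We describe $\mathcal S$ near a point of $S$. Let $x_1,\dots,x_n$ be local equations of $S$, and let $f_i=\sum_ja_{ij}x_j$, $1\leq i\leq n-1$, be those of $W$. Let $\Delta_j$ be the signed maximal minors of $(a_{ij})$. Choose $f_n=\sum a_{nj}x_j$ which is not a zero divisor on $W$. The linkage formula (see \cite{PS})
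$$(f_1,\dots,f_n):(x_1,\dots,x_n)=(f_1,\dots,f_n,\det(a_{ij}))$$
and Cramer's rule show that $\mathcal{H}om(\ic,\oc_W)$ is generated by $\iota$ and by $\psi:x_j\mapsto\Delta_j$. Thus $\varphi=u\iota+v\psi$, where $v|_S$ is a local expression of $\lambda$. The equations of $\mathcal S$ are $f_1,\dots,f_{n-1}$ and
$$y_j=(1+tu)x_j+tv\Delta_j,\qquad1\leq j\leq n.$$
For $i<n$ we have $\sum_ja_{ij}y_j=(1+tu)f_i$, so the $y_j$ suffice near $t=0$.

It follows that the proper map $\mathcal S\to\mathbb A^1$ is smooth, with connected fibres $S_t$, over a Zariski neighbourhood $U$ of $0$. All the $S_t$ contain $C$, because $v$ vanishes on $C$. For small $t\neq0$ we have $S_t\neq S$, because some $v\Delta_j$ is not zero on $S$. On $W\setminus S$, the homomorphism $\varphi$ is a function and $\mathcal S$ is given by $1+t\varphi=0$. So $\mathcal S_U$ maps birationally onto a component of $W$ containing $S$, and this component must be $\Sigma_3$.

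The restriction maps $H^1(S_t,\mathbb Q)\to H^1(C,\mathbb Q)$ form a morphism of local systems on $U$, which is injective at $t=0$. Hence the monodromy on $H^1(S,\mathbb Q)$ is trivial. By the invariant cycle theorem (\cite{D}, 4.1.1), all of $H^1(S,\mathbb Q)$ comes from a smooth compactification of $\mathcal S_U$. Therefore $q\leq q(\tilde\Sigma_3)$, where $\tilde\Sigma_3$ is a resolution of $\Sigma_3$.

Finally, apply the Kawamata--Viehweg theorem twice to the pull-back of $H$. It shows that $H^1(\oc_{\tilde\Sigma_3})$ injects into $H^1(\oc)$ of the normalization of $\Sigma_1$. The genus of this curve is at most $(s-1)(s-2)/2$.
\end{proof}

\section{Proofs of \ref{thmS} and of \ref{thmD}.}

\begin{proof}[Proof of Theorem \ref{thmS} (1)]
We may assume $q>0$ and $d\geq6s^2$. Put $t=ns$. By Serre duality, Riemann--Roch and Remark \ref{h0},
$$h^0(K_S-tH)\geq\chi(\oc_S(t))-h^0(\oc_S(t))\geq\chi(\oc_S)-\frac{t\nu}2-d\binom{t+2}2.$$
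By Lemma \ref{cast}, the two terms subtracted are at most a constant times $d^2$. So Proposition \ref{chi} gives
$$h^0(K_S-nsH)\geq\frac{d^3}{6s^2}-c_0\sqrt s\,d^2.$$
This is positive if $d>6c_0s^{5/2}$, and then Lemma \ref{move} applies.
\end{proof}

To use this for an arbitrary $X$, we need a statement of Halphen type. It is a simple case of the interpolation method of Chardin and Philippon \cite{CP}, and we include a proof.

\begin{lemma}
\label{halphen}
There is a constant $c_1$ with the following property. If $\nu>c_1d^{3/2}$, then $X$ lies on an integral variety of dimension $n+1$ and degree $s$, with $d\geq6s^2$.
\end{lemma}

\begin{proof}
Let $m=\lceil3(n+1)(n+2)\sqrt d\rceil$, and let $Z$ be the base locus of $|\ic_X(m)|$.

Suppose first that $X$ is an irreducible component of $Z$. Then the points of $\Gamma$ are isolated zeros of an ideal $\mathfrak a\subset\oc_{\PP^n}$ generated in degree $m$. They are also isolated zeros of the multiplier ideal $\mathcal J(\mathfrak a^n)$. By Nadel's theorem (\cite{L}, 9.4), $H^1(\mathcal J(\mathfrak a^n)(l))=0$ for $l\geq nm$, so $h_\Gamma(l)=d$ in this range. Hence $\pi\leq\sum_{l\geq1}(d-h_\Gamma(l))\leq nmd$. This contradicts the hypothesis if $c_1$ is large.

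So $X$ is properly contained in a component $\Sigma$ of $Z$. The two varieties lie on the same hypersurfaces of degree $m$, so Remark \ref{h0} gives $h_\Sigma(m)\leq d\binom{m+n}n$. Put $s=m+1$ if $\dim\Sigma\geq n+2$, and $s=\min(\deg\Sigma,m+1)$ otherwise. A general projection of $\Sigma$ to $\PP^{n+2}$ shows that
$$h_\Sigma(m)\geq\sum_{j=0}^{s-1}\binom{m-j+n+1}{n+1}\geq\frac s{m+1}\binom{m+n+2}{n+2}.$$
Comparing the two bounds we get $sm\leq(n+1)(n+2)d$, so $s\leq\sqrt d/3$. In particular $s\leq m$. Therefore $\Sigma$ has dimension $n+1$ and degree $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We may assume $q>0$. Fix a constant $c_2\geq c_1$, large enough that $(c_2/2)^{5/2}$ exceeds the constant of Theorem \ref{thmS} (1).

If $\nu\leq c_2d^{8/5}$, then $\nu/\sqrt d\leq c_2d^{11/10}$ and $\nu^2/d^2\leq c_2^2d^{6/5}$. We conclude by Proposition \ref{first}.

If $\nu>c_2d^{8/5}$, then Lemma \ref{halphen} puts us in the situation of \ref{not3}. By Lemma \ref{cast}, $s\leq2d^2/\nu<2d^{2/5}/c_2$, that is, $d>(c_2/2)^{5/2}s^{5/2}$. Theorem \ref{thmS} (1) now gives $q\leq s^2\leq d$.
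\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS} (2)]
By the first item we may assume $d<cs^{5/2}$. Then $d^{6/5}<c^{6/5}s^3$, and Theorem \ref{thmD} gives the result after enlarging the constant.
\end{proof}

\end{document}
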